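\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{remark}[defn]{Remark}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\M{{\mathbb M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hm}{\widehat{\mu}}

\begin{document}

\noindent
{\Large\bf A short proof of uniqueness in law for singular degenerate SDEs with respect to a (sub-)invariant measure}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} Lee and Trutnau proved that a class of stochastic differential equations in $\R^d$, $d\ge1$, with degenerate discontinuous dispersion and locally unbounded drift is well posed among right processes with a prescribed sub-invariant measure $\hm$. We give a short proof of their theorem under the same assumptions. The $L^1(\R^d,\hm)$-uniqueness of the generator follows from classical Dirichlet problems with smoothed coefficients and a balance of mass. The process is obtained from Kolmogorov's theorems and a martingale problem with one additional integrability condition. The proof needs no Dirichlet forms, no capacities and no regularity theory for the adjoint equation.

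\section{Introduction}

The aim of this work is to simplify the proof of the main theorem of Lee and Trutnau \cite{LT} on the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=X_0+\int_0^t\widehat\sigma(X_s)\,dW_s+\int_0^t\mathbf G(X_s)\,ds,\qquad 0\le t<\infty.
\end{equation}
Here $\widehat\sigma\widehat\sigma^T=\frac1\psi A$, where $A$ is locally elliptic and $\frac1\psi$ may be discontinuous and have zeros. The drift may be locally unbounded, and a given measure $\hm$ is infinitesimally invariant for the generator $L$. The precise assumptions are {\bf (A)} and {\bf (H)} of Section \ref{framework}.

\smallskip\noindent
{\bf The result:} If $(L,C_0^\infty(\R^d))$ is $L^1(\R^d,\hm)$-unique, then \eqref{sde} has at most one solution in law, for almost every starting point, among right processes with sub-invariant measure $\hm$. A solution exists exactly when the semigroup is conservative. This is Theorem \ref{main} below, which contains \cite[Theorem 5.3, Corollary 5.4]{LT}. For H\"older continuous $A$, both hypotheses follow from explicit growth conditions. This is Theorem \ref{explicit}, which is \cite[Theorem 5.5]{LT}.

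The proof in \cite{LT} has four stages. A generator extending $L$ is built from Dirichlet forms on bounded sets. A process is associated with it through generalized Dirichlet forms and strict capacities. Then $L^1$-uniqueness is shown on a domain larger than $C_0^\infty(\R^d)$. Finally it is transferred to $C_0^\infty(\R^d)$ by proving Sobolev regularity of bounded solutions of the adjoint equation. We use none of these stages. In particular, we do not reprove the intermediate results of \cite{LT} on the larger domain, or on existence in the absence of $L^1$-uniqueness.

\smallskip\noindent
{\bf $L^1$-uniqueness, method:} We show directly that $\alpha-L$ has dense range. For $f\ge0$ we solve $(\alpha-L)u=f$ classically on a ball, up to a small error in $L^1$. A convex truncation of $u$ is a compactly supported subsolution. Since $L$ maps such functions to functions of integral zero, the distance from $f$ to the range is at most the lost mass $\int f\,d\hm-\alpha\int u\,d\hm$, up to small errors. One integration by parts against a cut-off function shows that little mass is lost.

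\smallskip\noindent
{\bf Weak existence and uniqueness in law, method:} We collect the errors of countably many approximations of the resolvent in a single function $g\in L^1(\R^d,\hm)$. Solutions of the martingale problem with $\E\int_0^\infty e^{-t}g(X_t)\,dt<\infty$ are then unique for \emph{every} initial distribution. This class is stable under conditioning at stopping times, so the strong Markov property follows as in the classical theory. Existence follows from Kolmogorov's extension theorem and a fourth moment bound.

\smallskip\noindent
{\bf Related work:} The case $\psi\equiv1$ is due to Stannat \cite{St}; see also \cite{LST}. The link between invariance and $L^1$-uniqueness, and the use of Lyapunov functions for the dual operator, come from there. Our functions $1-\eta_n$ play the role of the functions $\chi_n$ in \cite[Theorem 4.1]{LT}. The approach through regularity of the adjoint equation is pursued further in \cite{Lee}.

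Smoothing the drift and controlling the error by the maximum principle and an energy estimate is a known method for uniqueness problems; see \cite{LS,Eb,BDRS}. The dissipativity argument in Lemma \ref{semigroup} is also standard, cf.\ \cite{Eb}. The passage from uniqueness to a measurable strong Markov family follows \cite[Section 6.2]{SV} and \cite[Section 4.4]{EK}. The function $g$ is built as in Fuglede's lemma \cite{Fu}, and the idea that the chain rule forces continuous paths is found in \cite{BE}. Potential theoretic constructions of right processes in related settings are given in \cite{BBR,BCR}. As noted in \cite{BCR}, uniqueness among solutions with dominated marginals does not suffice for the classical proof of the strong Markov property; this is why we introduce $g$. Our contribution is to combine these tools, through Proposition \ref{mass} and Definition \ref{adm}, into a direct proof.

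\smallskip\noindent
{\bf Organization of the paper:} Section \ref{framework} contains the assumptions and the textbook results that we use. Section \ref{analytic} treats $L^1$-uniqueness, and Section \ref{law} treats the process and the main theorems. Two routine lemmas are proved in Section \ref{aux}.

\section{Notations and framework}\label{framework}

We write $C_0^k(U)$ for the $C^k$-functions with compact support in $U$, and omit $U$ if $U=\R^d$. The open ball of radius $n$ about the origin is $B_n$. The assumptions are those of \cite{LT}.

\medskip\noindent
{\bf (A)}: Let $d\ge1$, $\rho=\varphi^2>0$ a.e.\ with $\varphi\in H^{1,2}_{loc}(\R^d)$, and $\mu=\rho\,dx$. Let $\psi>0$ a.e., with $\psi,\psi\rho\in L^1_{loc}(\R^d)$ and $\frac1\psi\in L^\infty_{loc}(\R^d)$, and put $\hm=\psi\mu$. The measurable symmetric matrix $A$ satisfies $\lambda_U\,{\rm Id}\le A\le\Lambda_U\,{\rm Id}$ on each ball $U$, with $\lambda_U,\Lambda_U>0$. Its distributional divergence ${\rm div}A$ is locally integrable and belongs to $L^2_{loc}(\mu)$. The vector field $\mathbf B\in L^2_{loc}(\hm)$ satisfies $\psi\mathbf B\in L^2_{loc}(\mu)$ and $\int\langle\mathbf B,\nabla u\rangle\,d\hm=0$ for all $u\in C_0^\infty$.

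\medskip\noindent
{\bf (H)}: The entries of $A$ are locally H\"older continuous.

\medskip\noindent
{\bf Assumption (A) is in force throughout; (H) is assumed only where stated.} The measures $dx$, $\mu$ and $\hm$ have the same null sets. We abbreviate $L^p=L^p(\R^d,\hm)$, with norm $\|\cdot\|_p$. Put
\[
\widehat A=\frac1\psi A,\qquad \beta=\frac1{2\psi}\Big({\rm div}A+\frac1\rho A\nabla\rho\Big),\qquad \mathbf G=\beta+\mathbf B,\qquad \Gamma(u)=\langle\widehat A\nabla u,\nabla u\rangle,
\]
\[
L^0u=\tfrac12{\rm trace}(\widehat A\nabla^2u)+\langle\beta,\nabla u\rangle,\qquad Lu=L^0u+\langle\mathbf B,\nabla u\rangle,\qquad L'u=L^0u-\langle\mathbf B,\nabla u\rangle .
\]
Since $-\mathbf B$ also satisfies {\bf (A)}, every result for $L$ holds for $L'$.

By {\bf (A)}, $\widehat A$ is locally bounded and $\psi\mathbf G\in L^2_{loc}(\mu)$, so that $\mathbf G\in L^2_{loc}(\hm)$. Hence $Lu\in L^1\cap L^2$ for $u\in C_0^2$. By mollification, $C_0^\infty$ is dense in $C_0^2$ for the norm $\|u\|_1+\|Lu\|_1$. We shall use the chain rule
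\begin{equation}\label{chain}
L\Phi(u)=\Phi'(u)Lu+\tfrac12\Phi''(u)\Gamma(u),\qquad\Phi\in C^2(\R),
\end{equation}
and the identities (Lemma \ref{parts})
\begin{equation}\label{dual}
\int Lw\,d\hm=0,\qquad \int_U\eta\,Lu\,d\hm=\int_U u\,L'\eta\,d\hm\qquad\big(w\in C_0^2,\ u\in C^2(U),\ \eta\in C_0^2(U)\big).
\end{equation}

\begin{defn}\rm
(i) $L$ is \emph{$L^1$-unique} if exactly one extension of $(L,C_0^\infty)$ generates a $C_0$-semigroup on $L^1$.

(ii) A \emph{right process} $\widetilde\M=(\widetilde X_t,\widetilde\P_x)$ on $\R^d$, with cemetery $\Delta$, is a normal right continuous process that is strong Markov for a right continuous filtration \cite[IV.1]{MR}. We put $\widetilde\P_\nu=\int\widetilde\P_x\,\nu(dx)$. The measure $\hm$ is \emph{sub-invariant} for $\widetilde\M$ if $\widetilde\P_{\hm}(\widetilde X_t\in\cdot)\le\hm$ on $\R^d$ for all $t\geq0$, and \emph{invariant} if equality holds.

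(iii) Let $\mathcal V$ be the set of bounded probability densities with respect to $\hm$. Let $\widehat\sigma$ be a locally bounded measurable $d\times d$ matrix with $\widehat\sigma\widehat\sigma^T=\widehat A$ a.e. We say that $\widetilde\M$ \emph{solves \eqref{sde} with respect to $\hm$} if, under $\widetilde\P_{v\hm}$ for every $v\in\mathcal V$, its paths are a.s.\ continuous from $[0,\infty)$ to $\R^d$ and satisfy \eqref{sde} for some Brownian motion $W$.
\end{defn}

Besides basic stochastic calculus and Kolmogorov's extension and continuity theorems \cite{KS}, we use the following facts.
\begin{itemize}
\item[(F1)] Assume {\bf (H)}. Let $U$ be a ball, let $b$, $q\ge0$ and $h$ be smooth on $\overline U$, and put $Pu=qu-\frac12{\rm trace}(A\nabla^2u)-\langle b,\nabla u\rangle$. Then $Pu=h$ has a solution $u\in C^2(\overline U)$ vanishing on $\partial U$. If $w\in C^2(\overline U)$, $Pw\ge0$ in $U$ and $w\ge0$ on $\partial U$, then $w\ge0$. See \cite[Theorem 6.14, Corollary 3.2]{GT}; for $d=1$ this is elementary.
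\item[(F2)] If $K$ is a densely defined dissipative operator and $\alpha-K$ has dense range for some $\alpha>0$, then the closure of $K$ generates a $C_0$-semigroup of contractions \cite[Theorem II.3.15]{EN}. A subspace of the domain of a generator is a core if and only if the restriction to it has no other extension that is a generator \cite[A-II, Theorem 1.33]{Na}.
\item[(F3)] A continuous injection from a Borel subset of a Polish space into a Polish space has Borel image and Borel inverse \cite[Corollary 15.2]{Ke}.
\end{itemize}

\section{Existence and uniqueness of the $L^1(\R^d,\hm)$-closed extension}\label{analytic}

Let $\mathcal R_\alpha$ be the closure of $(\alpha-L)C_0^\infty$ in $L^1$. It contains $(\alpha-L)C_0^2$.

\begin{lemma}\label{semigroup}
$L$ is $L^1$-unique if and only if $\mathcal R_\alpha=L^1$ for some $\alpha>0$. In that case $\mathcal R_\alpha=L^1$ for all $\alpha>0$, and the closure $\overline L$ of $(L,C_0^\infty)$ generates a sub-Markovian $C_0$-semigroup of contractions $(T_t)_{t\ge0}$ with $\int T_tf\,d\hm=\int f\,d\hm$ for all $f\in L^1$.
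\end{lemma}
\begin{proof}
Let $\Phi\in C^2(\R)$ be convex with $\Phi(0)=0$, let $u\in C_0^\infty$ and $\lambda>0$. By convexity and \eqref{chain},
\[
\Phi(u-\lambda Lu)\ge\Phi(u)-\lambda\Phi'(u)Lu\ge\Phi(u)-\lambda L\Phi(u).
\]
Integrating and using \eqref{dual}, we get
\begin{equation}\label{jensen}
\int\Phi(u)\,d\hm\le\int\Phi(u-\lambda Lu)\,d\hm .
\end{equation}
By approximation, \eqref{jensen} holds for every convex Lipschitz $\Phi$ with $\Phi(0)=0$. The choice $\Phi(t)=|t|$ shows that $L$ is dissipative. So (F2) gives the equivalence and the contraction semigroup, and $\mathcal R_\alpha=L^1$ for all $\alpha>0$.

Inequality \eqref{jensen} passes to $\overline L$. The choices $\Phi(t)=t^-$ and $\Phi(t)=(t-1)^+$ show that $(1-\lambda\overline L)^{-1}$ preserves the bounds $0\le f\le1$. Hence so does $T_t=\lim_n(1-\frac tn\overline L)^{-n}$. Finally, $\int\overline Lu\,d\hm=0$ on $D(\overline L)$ by \eqref{dual}, so $T_t$ preserves integrals.
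\end{proof}

In the $L^1$-unique case we put $G_\alpha=(\alpha-\overline L)^{-1}$, and extend $T_t$ and $G_\alpha$ to $L^\infty$ by monotone limits. The semigroup is \emph{conservative} if $T_t1=1$ for all $t>0$. Since $T_t1$ decreases in $t$, this is equivalent to $\alpha G_\alpha1=1$ for some $\alpha>0$.

For $\delta>0$, fix a convex $\Psi_\delta\in C^2(\R)$ with $\Psi_\delta=0$ on $(-\infty,\delta]$ and $\Psi_\delta'=1$ on $[2\delta,\infty)$. Then
\begin{equation}\label{psi}
0\le\Psi_\delta'\le1,\qquad (t-2\delta)^+\le\Psi_\delta(t)\le t\,\Psi_\delta'(t)\quad(t\ge0).
\end{equation}
The next lemma is the only place where {\bf (H)} enters.

\begin{lemma}\label{dirichlet}
Assume {\bf (H)}. Let $U$ be a ball, $0\le f\in C_0^\infty(U)$ and $\alpha,\varepsilon>0$. There is $u\in C^2(\overline U)$, vanishing on $\partial U$, such that
\[
0\le\alpha u\le\|f\|_\infty,\qquad\int_U|(\alpha-L)u-f|\,d\hm\le\varepsilon .
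\]
\end{lemma}
\begin{proof}
Put $b=\psi\mathbf G$. Choose $\psi_k\ge0$ and $b_k$, smooth on $\overline U$, with $\psi_k\to\psi$ in $L^1(U,\mu)$ and $b_k\to b$ in $L^2(U,\mu)$. By (F1) there is $u_k\in C^2(\overline U)$ with
\[
\alpha\psi_ku_k-\tfrac12{\rm trace}(A\nabla^2u_k)-\langle b_k,\nabla u_k\rangle=\psi_kf\ \text{ in }U,\qquad u_k=0\ \text{ on }\partial U.
\]
The maximum principle, applied to $u_k$ and $\|f\|_\infty-\alpha u_k$, gives $0\le\alpha u_k\le\|f\|_\infty$. The error $r_k=(\alpha-L)u_k-f$ satisfies
\[
\psi r_k=(\psi-\psi_k)(\alpha u_k-f)+\langle b_k-b,\nabla u_k\rangle .
\]
Therefore the finite number $e_k=\int_U|r_k|\,d\hm$ obeys
\begin{equation}\label{error}
e_k\le\|f\|_\infty\|\psi-\psi_k\|_{L^1(U,\mu)}+\|b-b_k\|_{L^2(U,\mu)}\|\nabla u_k\|_{L^2(U,\mu)} .
\end{equation}

To bound the gradient, let $\Phi(t)=\int_0^t\Psi_\delta(s)\,ds$. Then $\Phi(u_k)\in C_0^2(U)$, so \eqref{chain}, \eqref{dual} and \eqref{psi} give
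\[
\frac12\int_U\Psi_\delta'(u_k)\Gamma(u_k)\,d\hm=-\int_U\Psi_\delta(u_k)Lu_k\,d\hm\le\frac{\|f\|_\infty}{\alpha}\big(\|f\|_\infty\hm(U)+e_k\big).
\]
Let $\delta\to0$. The gradient of $u_k\ge0$ vanishes at the zeros of $u_k$ in $U$, and $\Gamma(u_k)\psi\ge\lambda_U\|\nabla u_k\|^2$. Hence $\|\nabla u_k\|^2_{L^2(U,\mu)}\le C(1+e_k)$, with $C$ independent of $k$. Now \eqref{error} yields $e_k\le o(1)(1+e_k)$, so $e_k\to0$.
\end{proof}

\begin{proposition}\label{mass}
Assume {\bf (H)}.
\begin{itemize}
\item[(i)] In the situation of Lemma \ref{dirichlet},
\[
{\rm dist}(f,\mathcal R_\alpha)\le\int f\,d\hm-\alpha\int_Uu\,d\hm+2\varepsilon .
\]
\item[(ii)] Suppose there are $\alpha>0$ and $\eta_n\in C_0^2$ such that $\eta_n\to1$ in $L^1_{loc}(\hm)$ and
\[
\kappa_n:=\big\|\big((\alpha-L')\eta_n-\alpha\big)^+\big\|_1\to0 .
\]
Then $L$ is $L^1$-unique.
\end{itemize}
\end{proposition}
\begin{proof}
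(i) Let $r=(\alpha-L)u-f$ and $w=\Psi_\delta(u)\in C_0^2(U)$, both extended by zero outside $U$. By \eqref{chain} and \eqref{psi}, on $U$ we have
\[
(\alpha-L)w\le\Psi_\delta'(u)\,(\alpha-L)u\le f+|r| .
\]
So $f+|r|-(\alpha-L)w$ is nonnegative on $\R^d$, and its norm is its integral. By \eqref{dual},
\[
\|f-(\alpha-L)w\|_1\le\varepsilon+\int\big(f+|r|-(\alpha-L)w\big)\,d\hm\le2\varepsilon+\int f\,d\hm-\alpha\int w\,d\hm .
\]
As $\delta\to0$, $w\to u$ uniformly on $U$, and (i) follows.

(ii) Fix $0\le f\in C_0^\infty$, $n\geq1$ and $\varepsilon>0$. Take $u$ from Lemma \ref{dirichlet}, for a ball $U$ containing the supports of $f$ and $\eta_n$. By \eqref{dual},
\[
\int f\eta_n\,d\hm-\varepsilon\|\eta_n\|_\infty\le\int_U\eta_n(\alpha-L)u\,d\hm=\int_Uu\,(\alpha-L')\eta_n\,d\hm\le\alpha\int_Uu\,d\hm+\frac{\|f\|_\infty}{\alpha}\kappa_n .
\]
Inserting this in (i) and letting $\varepsilon\to0$ gives
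\[
{\rm dist}(f,\mathcal R_\alpha)\le\int f(1-\eta_n)\,d\hm+\frac{\|f\|_\infty}{\alpha}\kappa_n .
\]
The right side tends to zero. Such functions $f$ span a dense subspace of $L^1$, so Lemma \ref{semigroup} applies.
\end{proof}

Let $K$ be $L$ or $L'$. A \emph{Lyapunov function} for $K$ is a continuous $V\ge0$ with $V(x)\to\infty$ as $\|x\|\to\infty$ which, for some $N_0\in\N$ and $M>0$, is $C^2$ and satisfies $KV\le MV$ a.e.\ outside $\overline B_{N_0}$.

\begin{theorem}\label{lyapunov}
Assume {\bf (H)} and one of the following:
\begin{itemize}
\item[(a)] each of $L$ and $L'$ has a Lyapunov function;
\item[(b)] $\hm$ is finite, and one of $L$ and $L'$ has a Lyapunov function.
\end{itemize}
Then $L$ is $L^1$-unique and $(T_t)$ is conservative.
\end{theorem}
\begin{proof}
We first show that a Lyapunov function $V$ for $K$ yields $\alpha>0$ and $\eta_n\in C_0^2$ with
\begin{equation}\label{cutoff}
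0\le\eta_n\uparrow1,\qquad(\alpha-K)\eta_n\le\alpha .
\end{equation}
Take $c>\max_{\overline B_{N_0}}V$ and a convex $\theta\in C^2(\R)$ with $\theta=c+1$ on $(-\infty,c]$ and $\theta(t)=t$ for $t\ge c+2$. Then $\widetilde V=\theta(V)$ is in $C^2(\R^d)$ and $\widetilde V\ge\max(V,1)$. The term $\theta''(V)\Gamma(V)$ is bounded, since it is supported in a compact set outside $\overline B_{N_0}$. So \eqref{chain} gives $K\widetilde V\le MV+C\le\alpha\widetilde V$ a.e.\ on $\R^d$, with $\alpha=M+C$. Put $y=(1-\widetilde V/n)^+$ and $\eta_n=y^3$. By \eqref{chain} again,
\[
(\alpha-K)\eta_n\le\alpha y^3+3y^2K\widetilde V/n\le\alpha\big(y^3+3y^2(1-y)\big)\le\alpha .
\]

(a) By \eqref{cutoff} for $L'$ and Proposition \ref{mass}(ii), $L$ is $L^1$-unique. By \eqref{cutoff} for $L$, we have $\eta_n=G_\alpha(\alpha-L)\eta_n\le\alpha G_\alpha1$. Hence $\alpha G_\alpha1=1$.

(b) As $\hm$ is finite, $L^1$-uniqueness implies conservativeness, because $T_t1\le1$ and $\int T_t1\,d\hm=\int1\,d\hm$. If $L'$ has a Lyapunov function, $L$ is $L^1$-unique as in (a). If $L$ has one, then by symmetry $L'$ is $L^1$-unique and its semigroup fixes $1\in L^1$. Thus $1$ lies in the kernel of the closure of $L'$. This means that there are $\eta_n\in C_0^\infty$ with $\eta_n\to1$ and $L'\eta_n\to0$ in $L^1$, and Proposition \ref{mass}(ii) applies.
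\end{proof}

\begin{remark}\label{invariance}\rm
In \cite[Theorem 4.1, Corollary 4.5]{LT} it is also shown that, under {\bf (H)}, $L$ is $L^1$-unique if and only if $\hm$ is invariant for a certain semigroup $(\overline T_t)$ whose generator extends $L$. We do not need $(\overline T_t)$, but once it is given, this criterion follows at once from Proposition \ref{mass}(i).

Recall its definition. For a ball $U$, let $L^{0,U}$ be the generator of the closure of the form $\frac12\int\Gamma(u)\,d\hm$, $u\in C_0^\infty(U)$, in $L^2(U,\hm)$. The closure in $L^1(U,\hm)$ of $L^{0,U}+\langle\mathbf B,\nabla\cdot\rangle$, taken on the bounded elements of $D(L^{0,U})$, has a contraction resolvent $\overline G{}^U_\alpha$. The resolvent $\overline G_\alpha$ of $(\overline T_t)$ is the strong limit of $\overline G{}^{B_n}_\alpha$ in $L^1$.

The function $u$ of Lemma \ref{dirichlet} is the limit of $\Psi_\delta(u)\in C_0^2(U)$ in the form norm. By \eqref{form} it lies in $D(L^{0,U})$, with $L^{0,U}u=L^0u$. Hence $\alpha\int_U|u-\overline G{}^U_\alpha f|\,d\hm\le\varepsilon$. Letting $\varepsilon\to0$ and $U=B_n\uparrow\R^d$ in Proposition \ref{mass}(i), we get
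\[
{\rm dist}(f,\mathcal R_\alpha)\le\int f\,d\hm-\alpha\int\overline G_\alpha f\,d\hm .
\]
So invariance implies $L^1$-uniqueness. Conversely, $L^1$-uniqueness gives $\overline T_t=T_t$, and invariance follows from Lemma \ref{semigroup}.
\end{remark}

\section{Uniqueness in law}\label{law}

Up to Theorem \ref{main} we assume that $L$ is $L^1$-unique; {\bf (H)} is not needed. We fix Borel versions of $\widehat\sigma$ and $\mathbf G$, and compute $L$ with the version $\widehat A=\widehat\sigma\widehat\sigma^T$. Let $\R^d_\Delta$ be the one-point compactification of $\R^d$. Functions on $\R^d$ are extended by $0$ at $\Delta$. On the Polish space $\Omega=C([0,\infty),\R^d_\Delta)$, let $X$ be the coordinate process, $\vartheta_t$ the shift, $\F^0_t=\sigma(X_s:s\le t)$ and $\F_t=\F^0_{t+}$.

Choose a countable set $\mathcal D\subset C_0^\infty$ such that each $u\in C_0^\infty$ is a $C^2$-limit of elements of $\mathcal D$ supported in a common ball. For $\alpha\in\N$ and $f\in\mathcal D$, Lemma \ref{semigroup} provides $u_n^{\alpha,f}\in C_0^\infty$ with $\|(\alpha-L)u_n^{\alpha,f}-f\|_1\le4^{-n}$. The countably many Borel functions
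\begin{equation}\label{list}
\sum_{n\ge1}2^n\big|(\alpha-L)u_n^{\alpha,f}-f\big|,\qquad\|\mathbf G\|1_{B_k}\quad(k\in\N),\qquad\infty\cdot1_{\{\det\widehat\sigma=0\}}
\end{equation}
are $\hm$-integrable. Enumerate them as $h_1,h_2,\dots$ and put
\[
g=\sum_{j\ge1}\frac{2^{-j}h_j}{1+\|h_j\|_1}.
\]
Then $\|g\|_1\le1$, and each function in \eqref{list} is bounded \emph{everywhere} by a constant multiple of $g$.

\begin{defn}\label{adm}\rm
A probability measure $\P$ on $\Omega$ is \emph{admissible} if $\E\int_0^\infty e^{-t}g(X_t)\,dt<\infty$ and, for every $u\in C_0^\infty$,
\[
M^u_t=u(X_t)-u(X_0)-\int_0^tLu(X_s)\,ds
\]
is an $(\F_t)$-martingale.
\end{defn}

The integrability condition holds whenever $\P(X_t\in\cdot)\le C\hm$ on $\R^d$ for all $t$. For $u\in C_0^\infty(B_k)$ we have $|Lu|\le C_k\|u\|_{C^2}(1+g)$. Hence, given the integrability condition, $M^u$ is integrable and a.s.\ continuous, and the martingale property is equivalent to the countably many equations
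\begin{equation}\label{countable}
\E\big[(M^u_t-M^u_s)1_F\big]=0 .
\end{equation}
Here $u\in\mathcal D$, the times $s<t$ are rational, and $F$ runs through a countable algebra generating $\F^0_s$.

\begin{lemma}\label{unique}
(i) If $\P$ is admissible, $s\ge0$, and $Z$ is bounded and $\F_s$-measurable, then
\begin{equation}\label{laplace}
\int_0^\infty e^{-\alpha t}\,\E[Zf(X_{s+t})]\,dt=\lim_{n\to\infty}\E\big[Zu_n^{\alpha,f}(X_s)\big],\qquad\alpha\in\N,\ f\in\mathcal D .
\end{equation}
(ii) Two admissible measures with the same initial distribution coincide.
\end{lemma}
\begin{proof}
(i) For $u\in C_0^\infty$, the martingale property and integration by parts in time give
\[
\E[Zu(X_s)]=\E\Big[Z\int_0^\infty e^{-\alpha t}(\alpha-L)u(X_{s+t})\,dt\Big].
\]
Take $u=u_n^{\alpha,f}$ and use $|(\alpha-L)u_n^{\alpha,f}-f|\le C2^{-n}g$.

(ii) Suppose that the two measures give the same law to $(X_{t_1},\dots,X_{t_k})$, where $0=t_1<\dots<t_k=s$. Let $Z$ be a bounded Borel function of this vector. The right side of \eqref{laplace} is then the same for both measures. A bounded continuous function of $t$ is determined by its Laplace transform at the positive integers, by the Weierstrass theorem in the variable $e^{-t}$. So $\E[Zf(X_{s+t})]$ is the same for both measures. Since $\mathcal D$ and the constants span a dense subspace of $C(\R^d_\Delta)$, the laws of $(X_{t_1},\dots,X_{t_k},X_{s+t})$ agree. The claim follows by induction.
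\end{proof}

\subsection{The Hunt process associated with $L$}

Let $S\subset\R^d_\Delta$ be the set of points $x$ for which there is an admissible measure with $X_0=x$ a.s. For $x\in S$ let $\P_x$ be this measure, which is unique by Lemma \ref{unique}. For $x\notin S$ let $\P_x$ be the unit mass at the constant path $x$.

\begin{proposition}\label{hunt}
The set $S$ is Borel, and $\M=(X_t,\P_x)$ is a Hunt process, in particular a right process, with cemetery $\Delta$. If $\P$ is admissible with initial distribution $\nu$, then $\nu(S)=1$ and $\P=\P_\nu$.
\end{proposition}
\begin{proof}
By \eqref{countable}, the admissible measures with a deterministic starting point form a Borel subset of the Polish space of probability measures on $\Omega$. On this subset the starting point is a continuous function of the measure, and it is injective by Lemma \ref{unique}. By (F3), $S$ is Borel and $x\mapsto\P_x$ is Borel.

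Let $\P$ be admissible and $\tau\le T$ a bounded stopping time. Let $Q_\omega$ be a regular conditional distribution of $\vartheta_\tau$ given $\F_\tau$. Almost surely $Q_\omega$ starts at $X_\tau(\omega)$. It satisfies the integrability condition a.s., because
\[
\E\int_0^\infty e^{-t}g(X_{\tau+t})\,dt\le e^T\,\E\int_0^\infty e^{-t}g(X_t)\,dt<\infty .
\]
It satisfies each equation \eqref{countable} a.s., by optional stopping at $\tau+s$ and $\tau+t$, since $\vartheta_\tau^{-1}F\in\F_{\tau+s}$. So $Q_\omega$ is a.s.\ admissible, which means that
\[
X_\tau\in S\quad\text{and}\quad Q_\omega=\P_{X_\tau(\omega)}\qquad\P\text{-a.s.}
\]
For $\tau=0$ this is the last assertion. For $\P=\P_x$ with $x\in S$ it is the strong Markov property at bounded stopping times, and hence at all stopping times. For $x\notin S$ that property is trivial.

The constant path $\Delta$ is admissible, so $\P_\Delta$ is the unit mass at it. Consequently $X$ stays at $\Delta$ after $\zeta=\inf\{t:X_t=\Delta\}$, $\P_x$-a.s.\ for every $x$. Restrict $\Omega$ to such paths and complete the filtration as usual. Since the paths are continuous, $\M$ is a Hunt process.
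\end{proof}

\begin{proposition}\label{exist}
Suppose that $(T_t)$ is conservative. For each $v\in\mathcal V$ there is an admissible $\P$ with $\E[f(X_t)]=\int v\,T_tf\,d\hm$ for all $t\ge0$ and all bounded Borel $f$ on $\R^d$.
\end{proposition}
\begin{proof}
By Lemma \ref{kernel}, each $T_t$ is given by a Markov kernel. By Kolmogorov's extension theorem there is an $\R^d$-valued process $Y$ with
\[
\E\big[f_1(Y_{t_1})\cdots f_k(Y_{t_k})\big]=\int v\,T_{t_1}\big(f_1T_{t_2-t_1}(f_2\cdots T_{t_k-t_{k-1}}f_k)\big)\,d\hm ,\qquad t_1<\dots<t_k .
\]
Consistency follows from the semigroup property and $T_t1=1$. By Lemma \ref{semigroup}, the law of $Y_t$ is at most $\|v\|_\infty\hm$.

Let $s\le t$, and let $Z$ be bounded and measurable for $\sigma(Y_r:r\le s)$. Then $\E[Zf(Y_t)]=\E[Z\,T_{t-s}f(Y_s)]$ for bounded $f$, and by density for $f\in L^1$. Since $T_tu-u=\int_0^tT_rLu\,dr$ in $L^1$, we obtain
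\begin{equation}\label{weakmart}
\E\big[Z(u(Y_t)-u(Y_s))\big]=\int_s^t\E[Z\,Lu(Y_r)]\,dr,\qquad u\in C_0^\infty .
\end{equation}

Fix $u$ and $s$, and put $\xi_t=u(Y_t)-u(Y_s)$. Expand $\xi_t^k$ by the binomial formula, apply \eqref{weakmart} to the powers of $u$, and use \eqref{chain}. For $k\ge2$ this gives
\[
\E[\xi_t^k]=\int_s^t\E\Big[k\,\xi_r^{k-1}Lu(Y_r)+\tfrac{k(k-1)}2\,\xi_r^{k-2}\,\Gamma(u)(Y_r)\Big]dr .
\]
Here $\xi_r$ and $\Gamma(u)$ are bounded, and $\E[Lu(Y_r)^2]\le\|v\|_\infty\|Lu\|_2^2$. The case $k=2$ gives $\E[\xi_t^2]\le C(t-s)$. The case $k=4$ and the Cauchy--Schwarz inequality then give
\[
\E[\xi_t^4]\le C\int_s^t\E[\xi_r^2]^{1/2}\,dr\le C'(t-s)^{3/2}.
\]
By Kolmogorov's criterion, $u(Y)$ has a continuous modification.

The map $x\mapsto(u(x))_{u\in\mathcal D}$ embeds the compact space $\R^d_\Delta$ as a closed subset of $\R^{\mathcal D}$. Almost surely the vector of continuous modifications lies in this subset at all rational times, and hence at all times. So $Y$ has a modification with paths in $\Omega$. Its law is admissible by \eqref{weakmart} and the bound on the marginals.
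\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{main}
Assume {\bf (A)} and that $L$ is $L^1$-unique. Let $\M$ be as in Proposition \ref{hunt}.
\begin{itemize}
\item[(i)] Suppose that $(T_t)$ is conservative. Then $\E_x[f(X_t)]=T_tf(x)$ a.e.\ for bounded Borel $f$, and $\hm$ is invariant for $\M$. Moreover, $\M$ solves \eqref{sde} with respect to $\hm$, and under $\P_x$ for a.e.\ $x$.
\item[(ii)] Let $\widetilde\M$ be a right process with sub-invariant measure $\hm$ that solves \eqref{sde} with respect to $\hm$. Then $(T_t)$ is conservative and $\hm$ is invariant for $\widetilde\M$. There is a Borel set $N$ with $\hm(N)=0$ such that, on $\mathcal B(C([0,\infty),\R^d))$,
\[
\widetilde\P_{v\hm}\circ\widetilde X^{-1}=\P_{v\hm}\circ X^{-1}\quad(v\in\mathcal V),\qquad\widetilde\P_x\circ\widetilde X^{-1}=\P_x\circ X^{-1}\quad(x\in\R^d\setminus N).
\]
If $\hm$ is a probability measure, both processes are stationary when started from $\hm$.
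\end{itemize}
\end{theorem}
\begin{proof}
(i) By Proposition \ref{hunt}, the measure of Proposition \ref{exist} is $\P_{v\hm}$, and $v\hm$ is carried by $S$. Since $v\in\mathcal V$ is arbitrary, a.e.\ $x$ lies in $S$, and $\E_x[f(X_t)]=T_tf(x)$ a.e. Invariance follows from Lemma \ref{semigroup}. Taking $f=1_{\R^d}$ and $t\in\N$ shows that $\P_x(\zeta=\infty)=1$ for a.e.\ $x$.

It remains to derive \eqref{sde} under an admissible $\P$ with $\zeta=\infty$ a.s. By \eqref{list}, almost surely $\int_0^t\|\mathbf G(X_s)\|\,ds<\infty$ for all $t$, and $\widehat\sigma(X_s)$ is invertible for a.e.\ $s$. Apply the martingale property to functions equal to $x_i$ or $x_ix_j$ on large balls. This shows that
\[
H_t=X_t-X_0-\int_0^t\mathbf G(X_s)\,ds
\]
is a continuous local martingale with covariation matrix $\int_0^t\widehat A(X_s)\,ds$. By L\'evy's theorem, $W_t=\int_0^t\widehat\sigma^{-1}(X_s)\,dH_s$ is a Brownian motion, and $H_t=\int_0^t\widehat\sigma(X_s)\,dW_s$.

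(ii) Let $v\in\mathcal V$. Under $\widetilde\P_{v\hm}$ the law of $\widetilde X_t$ is at most $\|v\|_\infty\hm$. In particular $\widetilde X$ spends no time in null sets, so the versions of the coefficients do not matter. By It\^o's formula, $M^u(\widetilde X)$ is a local martingale with quadratic variation $\int_0^t\Gamma(u)(\widetilde X_s)\,ds\le Ct$, and hence a martingale. So the law of $\widetilde X$ is admissible. By Proposition \ref{hunt} it equals $\P_{v\hm}$.

For $f\in\mathcal D$ we have $u_n^{1,f}\to G_1f$ in $L^1$. Thus \eqref{laplace}, with $s=0$ and $Z=1$, gives
\[
\int_0^\infty e^{-t}\,\widetilde\E_{v\hm}[f(\widetilde X_t)]\,dt=\int v\,G_1f\,d\hm .
\]
Both sides are integrals of $f$ against finite measures on $\R^d$, which must therefore coincide. The left one has mass $1$. As $v$ is arbitrary, $G_1 1=1$, so $(T_t)$ is conservative.

Let $F$ run through a countable algebra of cylinder sets generating the Borel $\sigma$-algebra of the path space. The functions $x\mapsto\widetilde\P_x(\widetilde X\in F)$ and $x\mapsto\P_x(X\in F)$ have the same integral against each $v\hm$, so they agree a.e. Both processes have continuous paths in $\R^d$ for a.e.\ $x$. Taking the union of the exceptional sets gives $N$. Invariance for $\widetilde\M$ now follows from (i), and stationarity from invariance and the Markov property.
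\end{proof}

\begin{remark}\rm
(i) In \cite[Theorem 5.3]{LT}, $\M$ denotes the Hunt process of \cite[Proposition 3.11]{LT}. In the $L^1$-unique case its resolvent is a version of $(G_\alpha)$, so its transition function is a version of $(T_t)$. By the Markov property it has the same law as our $\M$ for a.e.\ starting point. Thus Theorem \ref{main} applies equally to that process.

(ii) The identification of the law did not use the Markov property of $\widetilde\M$. Every weak solution of \eqref{sde} whose one-dimensional marginals are at most $C\hm$ has law $\P_\nu$, where $\nu$ is its initial distribution.
\end{remark}

\begin{theorem}\label{explicit}
Assume {\bf (A)} and {\bf (H)}. For some $M>0$ and $N_0\in\N$, consider the two conditions
\begin{equation}\label{growth}
-\frac{\langle\widehat A(x)x,x\rangle}{\|x\|^2}+\frac12{\rm trace}\,\widehat A(x)+\langle\beta(x)\pm\mathbf B(x),x\rangle\le M\|x\|^2(\ln\|x\|+1)\quad\text{for a.e. }x\notin\overline B_{N_0}.
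\end{equation}
Suppose that (a) both hold, or (b) $\hm$ is finite and one of them holds. Then $L$ is $L^1$-unique and $(T_t)$ is conservative. Consequently there is a right process with invariant measure $\hm$ that solves \eqref{sde} with respect to $\hm$. Among right processes that have $\hm$ as a sub-invariant measure and solve \eqref{sde} with respect to $\hm$, its law is unique for every initial distribution $v\hm$, $v\in\mathcal V$, and for a.e.\ starting point.
\end{theorem}
\begin{proof}
Let $V(x)=1+\ln\max(\|x\|,N_0)$. Outside $\overline B_{N_0}$, the left side of \eqref{growth} equals $\|x\|^2LV(x)$ for the sign $+$, and $\|x\|^2L'V(x)$ for the sign $-$. So \eqref{growth} says that $V$ is a Lyapunov function for $L$, respectively $L'$. Apply Theorems \ref{lyapunov} and \ref{main}.
\end{proof}

\section{Auxiliary results}\label{aux}

\begin{lemma}\label{parts}
Let $U\subset\R^d$ be open and $u,\eta\in C^2(U)$, one of them with compact support in $U$. Then
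\begin{equation}\label{form}
\int_U\eta\,L^0u\,d\hm=-\frac12\int_U\langle A\nabla u,\nabla\eta\rangle\,d\mu ,
\end{equation}
and \eqref{dual} holds.
\end{lemma}
\begin{proof}
The matrix $A$ is locally bounded and ${\rm div}A\in L^1_{loc}(\R^d)$. By mollification, the identity
\[
\int\sum_{i,j}a_{ij}\,\partial_i\phi_j\,dx=-\int\langle{\rm div}A,\phi\rangle\,dx
\]
extends to bounded, compactly supported vector fields $\phi$ of class $H^{1,1}$. As $\rho=\varphi^2\in H^{1,1}_{loc}(\R^d)$, we may take $\phi=\min(\rho,n)\,\eta\nabla u$. Since $\rho\,{\rm div}A$ is locally integrable, dominated convergence as $n\to\infty$ gives \eqref{form}.

The right side of \eqref{form} is symmetric in $u$ and $\eta$. Therefore
\[
\int_U(\eta\,Lu-u\,L'\eta)\,d\hm=\int_U\langle\mathbf B,\nabla(u\eta)\rangle\,d\hm=0 .
\]
Taking $U=\R^d$ and $\eta=1$ gives the first identity in \eqref{dual}.
\end{proof}

\begin{lemma}\label{kernel}
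Let $T$ be a positive linear operator on $L^\infty$ with $T1=1$ that is continuous under bounded monotone a.e.\ convergence. There is a Markov kernel $p$ on $\R^d$ with $Tf=\int f(y)\,p(\cdot,dy)$ a.e.\ for every bounded Borel $f$.
\end{lemma}
\begin{proof}
Identify $\R^d$ with $\R$ by a Borel isomorphism, and choose Borel versions $F_q$ of $T1_{(-\infty,q]}$, $q\in\mathbb Q$. For $x$ outside a Borel null set, $q\mapsto F_q(x)$ is increasing and right continuous, with limits $0$ and $1$ at $-\infty$ and $+\infty$. It therefore defines a probability measure $p(x,\cdot)$. On the null set put $p(x,\cdot)=\delta_x$. The monotone class theorem gives the claim.
\end{proof}

\end{document}
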